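# A short proof of the existence of $q$-Bass martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acciaio and Marini proved that every irreducible pair of integrable laws on the real line is joined by a $q$-Bass martingale, for every absolutely continuous reference law $q$. Their theorem also covers certain reducible pairs. Its proof rests on a separate paper treating finitely supported initial laws. We give a short, self-contained proof of the whole theorem. After a term $\varepsilon f$ is added to the martingale equation, a solution can be written down as a supremum, and Helly's theorem then lets $\varepsilon\to0$. The proof needs only that $q$ has no atoms. We also give short proofs of uniqueness and stability under weaker hypotheses.

## 1. The theorem

For a probability law $\eta$ on $\mathbb R$, let $F_\eta$ be its distribution function and $Q_\eta$ its left-continuous quantile function. At $0$ and $1$ we define $Q_\eta$ by its one-sided limits, which may be infinite. If $\eta$ has a finite first moment, put
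$$U_\eta(p)=\int_0^pQ_\eta(u)\,du,\qquad C_\eta(t)=\int(y-t)^+\,\eta(dy).$$
We write $\mu\preceq_c\nu$ if $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for all convex $\varphi$. In that case the means agree and $C_\mu\le C_\nu$. Such a pair is *irreducible* if $I=\{C_\mu<C_\nu\}$ is an interval and $\mu(I)=1$.

**Definition** ([2, 12]). Let $A\sim\alpha$ and $Z\sim q$ be independent, and set
$$T=Q_\nu\circ F_{\alpha*q},\qquad S(a)=\mathbb E\,T(a+Z).$$
Suppose that $(S(A),T(A+Z))$ is a martingale with marginals $\mu$ and $\nu$, and that $S$ is strictly increasing on a set of full $\alpha$-measure. Then the law of this pair is a *$q$-Bass martingale* from $\mu$ to $\nu$, and $\alpha$ is a *Bass measure*.

**Theorem 1.** *Let $\mu,\nu$ be laws on $\mathbb R$ with finite first moments, and let $q$ be a law without atoms. Assume one of the following.*

*(i) The pair $(\mu,\nu)$ is irreducible.*

*(ii) We have $\mu\preceq_c\nu$, the law $q$ has compact support, the set $K=\{p\in(0,1):U_\mu(p)=U_\nu(p)\}$ is finite, and every $p\in K$ satisfies $Q_\mu(p)\ne Q_\nu(p)$ and $Q_\mu(p+)\ne Q_\nu(p+)$.*

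*Then there is a $q$-Bass martingale from $\mu$ to $\nu$.*

For absolutely continuous $q$, this is the main existence theorem of Acciaio and Marini [2, Theorem 1.1].

### Previous results

For Gaussian $q$, the case of a point mass $\mu$ is the construction of Bass [6]. Irreducible marginals with second moments were treated by martingale optimal transport in [4, 5], and marginals with moments of some order greater than one in [8]. Conze and Henry-Labordère [7] recast the problem as a fixed-point equation, which was studied further in [3]. Tschiderer [12] introduced general reference laws.

The proof in [2] starts from the main theorem of [1], which is the case of finitely supported $\mu$. That paper studies a nonlinear map of the gaps between the atoms of $\alpha$. Under regularity assumptions it shows that this map is a diffeomorphism, being the gradient of a strictly concave potential. It finds the range of the map through the geometry of convex polygonal chains, and removes the regularity assumptions by approximation. The paper [2] then discretizes $\mu$, passes to the limit, and checks separately that the strict monotonicity of $S$ survives.

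More recently, Marini [10] treated state-dependent reference laws in $\mathbb R^d$ through a Sinkhorn-type algorithm. His existence theorem assumes compactly supported marginals, with $\operatorname{supp}\mu$ in the interior of the convex hull of $\operatorname{supp}\nu$, so it does not contain Theorem 1. He also describes a related state-dependent construction of Beiglböck, Hasenbichler and Pammer. We know that work only at second hand and make no claim about its proofs.

### What is new

The new step is Lemma 2. It solves a perturbed equation for arbitrary $\mu$ in a few lines, and the perturbation has the sign needed for compactness. This replaces both the existence theory of [1] and the discretization of $\mu$. Because our unknown is a function of the initial value of the martingale, the strict monotonicity of $S$ is automatic.

The proof uses no densities, potentials, duality or topological fixed-point theorem. Apart from basic integration theory, its only tool is Helly's selection theorem: a uniformly bounded sequence of nondecreasing functions has a subsequence that converges at every point.

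Several ideas are borrowed, although everything we use is proved below.

- The supremum in Lemma 2 is the Knaster–Tarski argument [11]. That the unperturbed Bass iteration preserves order was noted in [3].
- Adding $\varepsilon f$ and later subtracting the value at one point is the vanishing-discount method, familiar from Hamilton–Jacobi equations [9].
- Lemma 3 is a streamlined form of the compactness argument of [2]. The stacking of components in case (ii) also follows [2].

Section 2 is the complete proof of Theorem 1. Section 3 is a supplement on uniqueness and stability. We do not treat the results of [2] on the convergence of the iteration or on continuous time.

## 2. Proof of Theorem 1

### 2.1 Two reductions

**The hypothesis.** Let $\mu\preceq_c\nu$, $p\in(0,1)$ and $t=Q_\nu(p)$. The means agree and $C_\nu(t)=\int_p^1(Q_\nu-t)\,du$, so
$$U_\mu(p)-U_\nu(p)=\big[C_\nu(t)-C_\mu(t)\big]+\int_0^p(Q_\mu-t)^+du+\int_p^1(t-Q_\mu)^+du\ \ge\ 0 .$$
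Suppose the pair is irreducible. If $t\in I$, the bracket is positive. If $t\notin I$, then $\mu$ lies strictly on one side of $t$, and one of the integrals is positive. Thus (i) implies
$$U_\mu>U_\nu\ \text{ on }(0,1),\qquad U_\mu(1)=U_\nu(1).\tag{1}$$

**The equation.** Let $X\sim\mu$ and $Z\sim q$ be independent. For a Borel function $f$ that is finite $\mu$-a.e., let $F_f$ be the distribution function of $f(X)+Z$. Define the *rank*
$$R_f=F_f\big(f(X)+Z\big)=\int F_q\big(Z+f(X)-f(y)\big)\,\mu(dy).\tag{2}$$
Adding a constant to $f$ does not change $R_f$. Since $q$ has no atoms, $F_f$ is continuous. Hence, for every $f$, the rank $R_f$ is uniform on $(0,1)$ and $Q_\nu(R_f)\sim\nu$.

It suffices to find $f$ such that
$$\mathbb E\,[\,Q_\nu(R_f)\mid X\,]=X.\tag{3}$$
Indeed, take $A=f(X)$ in the Definition. Then $T(A+Z)=Q_\nu(R_f)$, and (3) says that $S(A)=X$ and that $(S(A),T(A+Z))$ is a martingale from $\mu$ to $\nu$. Moreover $f(S(A))=A$ almost surely. So the nondecreasing function $S$ is injective, hence strictly increasing, on a set of full $\alpha$-measure.

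### 2.2 The perturbed equation

**Lemma 2.** *Let $\varepsilon>0$, and let $g:[0,1]\to\mathbb R$ be continuous and nondecreasing. There is a nondecreasing $f:\mathbb R\to\mathbb R$ such that*
$$\varepsilon f(X)+\mathbb E\,[\,g(R_f)\mid X\,]=X.$$

*Proof.* Let $M=\max|g|$, and let $L$ be the set of nondecreasing functions $h$ with $|\varepsilon h(x)-x|\le M$ for all $x$. For $h\in L$, the function
$$S_h(a)=\mathbb E\,g\big(F_h(a+Z)\big)$$
is continuous and nondecreasing, and $|S_h|\le M$. So $a\mapsto\varepsilon a+S_h(a)$ is an increasing bijection of $\mathbb R$, and its inverse $\Gamma h$ belongs to $L$. The map $\Gamma$ preserves order:
$$h\le k\ \Longrightarrow\ F_h\ge F_k\ \Longrightarrow\ S_h\ge S_k\ \Longrightarrow\ \Gamma h\le\Gamma k.$$
Define, pointwise,
$$f=\sup\{h\in L:\ h\le\Gamma h\}.$$
The family contains the least element $(x-M)/\varepsilon$ of $L$, so $f\in L$. Each member satisfies $h\le\Gamma h\le\Gamma f$, whence $f\le\Gamma f$. Applying $\Gamma$ shows that $\Gamma f$ is itself a member, so $\Gamma f\le f$.

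Thus $f=\Gamma f$, that is, $\varepsilon f(x)+S_f(f(x))=x$ for all $x$. By independence, $S_f(f(X))=\mathbb E[g(R_f)\mid X]$. ∎

### 2.3 Compactness

A *lower half-line* is a set $(-\infty,x)$ or $(-\infty,x]$. Fix $m$ with $\mathbb P(X\le m)>0$ and $\mathbb P(X\ge m)>0$.

**Lemma 3.** *Let $f_n:\mathbb R\to\mathbb R$ be nondecreasing, and write $R_n=R_{f_n}$. Suppose that*
$$\liminf_n\ \mathbb E\,[\,Q_\nu(R_n);\,X\in H\,]>U_\nu(p)\tag{4}$$
*for every lower half-line $H$ with $p=\mu(H)\in(0,1)$. Then, along a subsequence, $f_n-f_n(m)$ converges pointwise to a function $f$ that is finite $\mu$-a.e., and $Q_\nu(R_n)\to Q_\nu(R_f)$ in $L^1$.*

*Proof.* The variables $Q_\nu(R_n)$ all have law $\nu$, so they are uniformly integrable. Apply Helly's theorem to $\arctan(f_n-f_n(m))$. Along a subsequence, $f_n-f_n(m)$ converges everywhere to a nondecreasing $f:\mathbb R\to[-\infty,\infty]$ with $f(m)=0$.

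Suppose $f$ is not finite $\mu$-a.e. By the choice of $m$, one of the sets $\{f=-\infty\}$ and $\{f<\infty\}$ is a lower half-line $H$ with $p=\mu(H)\in(0,1)$. In either case $f_n(x)-f_n(y)\to-\infty$ for $x\in H$ and $y\notin H$. On the event $B=\{X\in H\}$, formula (2) therefore gives
$$R_n\le p+\int_{H^c}F_q\big(Z+f_n(X)-f_n(y)\big)\,\mu(dy)\longrightarrow p .$$
Put $B_n=\{R_n\le p\}$. Since $R_n$ is uniform, for each $\delta>0$ we have
$$\mathbb P(B\setminus B_n)\le\delta+\mathbb P(B\cap\{R_n>p+\delta\})=\delta+o(1).$$
Both $B$ and $B_n$ have probability $p$, so $\mathbb P(B\,\triangle\,B_n)\to0$. By uniform integrability,
$$\mathbb E[Q_\nu(R_n);B]=\mathbb E[Q_\nu(R_n);B_n]+o(1)=U_\nu(p)+o(1),$$
which contradicts (4).

Hence $f$ is finite $\mu$-a.e., and dominated convergence in (2) gives $R_n\to R_f$ almost surely. The uniform variable $R_f$ almost surely avoids the countably many jumps of $Q_\nu$. So $Q_\nu(R_n)\to Q_\nu(R_f)$ almost surely, and in $L^1$ by uniform integrability. ∎

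### 2.4 Case (i)

We show that (3) has a solution whenever (1) holds.

Choose continuous nondecreasing functions $g_n$ on $[0,1]$ with $\int_0^1g_n=\int_0^1Q_\nu$ and $\|g_n-Q_\nu\|_{L^1(0,1)}\to0$. To obtain them, truncate $Q_\nu$, mollify, and add a constant. Lemma 2 gives nondecreasing functions $f_n$, with ranks $R_n$, such that
$$\tfrac1n f_n(X)=X-\mathbb E\,[\,g_n(R_n)\mid X\,].\tag{5}$$
Since $R_n$ is uniform,
$$\mathbb E\,|g_n(R_n)-Q_\nu(R_n)|=\|g_n-Q_\nu\|_{L^1(0,1)}\to0.\tag{6}$$

The means of $\mu$ and $\nu$ agree, so (5) shows that $f_n(X)$ is integrable with mean zero. As $f_n$ is nondecreasing, $\mathbb E[f_n(X);X\in H]\le0$ for every lower half-line $H$. If $p=\mu(H)\in(0,1)$, then (5) and (1) give
$$\mathbb E[g_n(R_n);X\in H]\ \ge\ \mathbb E[X;X\in H]\ =\ U_\mu(p)\ >\ U_\nu(p).$$
Together with (6), this proves (4). Take the subsequence and the limit $f$ from Lemma 3. By (5) and (6),
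$$\tfrac1nf_n(X)\longrightarrow\Delta:=X-\mathbb E[Q_\nu(R_f)\mid X]\quad\text{in }L^1 .$$
Since $f(X)$ is finite, $\frac1n\big(f_n(X)-f_n(m)\big)\to0$ almost surely. Hence $\Delta$ is the limit in probability of the constants $\frac1nf_n(m)$, so it is constant. Its mean is zero. Thus $\Delta=0$, which is (3). ∎

### 2.5 Case (ii)

The function $U_\mu-U_\nu$ is nonnegative and vanishes at each $p\in K$. So its left derivative there is at most $0$, and its right derivative is at least $0$. With the hypothesis, this gives
$$Q_\mu(p)<Q_\nu(p)\le Q_\nu(p+)<Q_\mu(p+),\qquad p\in K.\tag{7}$$

List $K\cup\{0,1\}$ as $0=p_0<\dots<p_k=1$, and put $w_i=p_i-p_{i-1}$. Define $\mu_i$ and $\nu_i$ by
$$Q_{\mu_i}(s)=Q_\mu(p_{i-1}+w_is),\qquad Q_{\nu_i}(s)=Q_\nu(p_{i-1}+w_is),\qquad 0<s<1 .$$
By (7), $Q_\mu$ jumps at each point of $K$. So $\mathbb R$ splits into consecutive intervals $J_1,\dots,J_k$ with $\mu|_{J_i}=w_i\mu_i$.

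Each pair $(\mu_i,\nu_i)$ satisfies (1). By Section 2.4, equation (3) for this pair has a solution $f_i$. Let $R^{(i)}$ be its rank, computed with $\mu_i$, and let $T_i$ be the associated map $T$. Choose $r$ with $|Z|\le r$ almost surely. Equation (3) reads $x=\mathbb E\,T_i(f_i(x)+Z)$, so
$$T_i(f_i(x)-r)\le x\le T_i(f_i(x)+r)\qquad\text{for $\mu_i$-a.e. }x .$$
Combining this with (7) gives two bounds, both valid outside a $\mu_i$-null set.

- If $i<k$, then $x\le Q_\mu(p_i)<Q_\nu(p_i)=T_i(+\infty)$, so $f_i$ is bounded above.
- If $i>1$, then $x\ge Q_\mu(p_{i-1}+)>Q_\nu(p_{i-1}+)=T_i(-\infty)$, so $f_i$ is bounded below.

We may therefore add constants to the $f_i$ so that $\operatorname{ess\,inf}f_{i+1}\ge\operatorname{ess\,sup}f_i+2r$ for all $i<k$. Let $f=f_i$ on $J_i$.

On $\{X\in J_i\}$, the integrand in (2) equals $1$ for $y$ in earlier intervals and $0$ for $y$ in later ones. On this event, therefore, $R_f=p_{i-1}+w_iR^{(i)}$ and $Q_\nu(R_f)=Q_{\nu_i}(R^{(i)})$. Hence $f$ solves (3). This completes the proof of Theorem 1. ∎

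**Remark.** The hypothesis on $q$ in case (i) cannot be weakened. Take $\mu=\delta_0$ and $\nu$ uniform on $[-1,1]$. Strict monotonicity of $S$ forces $\alpha$ to be a point mass. If $q$ had an atom, then the law of $T(A+Z)$ would have one too.

## 3. Supplement: uniqueness and stability

Theorems 1.2 and 1.3 of [2] assume that $\nu$ and $q$ have densities that are positive a.e. on interval supports. They also assume higher moments, integrability of powers of $Q_\nu'$ and of the density of $q$, and endpoint conditions that force $\alpha$ to have compact support. We assume only the following.

> **(H)** Condition (1) holds, $\nu$ and $q$ have no atoms, and $\operatorname{supp}q$ is an interval.

Let $V$ be uniform on $(0,1)$ and independent of $Z$. In this section ranks are formed with $V$ in place of $X$:
$$R_a=\int_0^1F_q\big(Z+a(V)-a(v)\big)\,dv .$$
If $\alpha$ is a Bass measure, then $S(Q_\alpha(V))$ is a nondecreasing function of $V$ with law $\mu$. So $a=Q_\alpha$ solves
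$$\mathbb E\,[\,Q_\nu(R_a)\mid V\,]=Q_\mu(V).\tag{8}$$

**Theorem 4.** *Under (H), any two nondecreasing solutions $a,b:(0,1)\to\mathbb R$ of (8) differ a.e. by a constant. In particular, the Bass measure is unique up to translation.*

*Proof.* Suppose not. After adding a constant to $b$, we may assume that $\{a=b\}$ is null and that $E_+=\{a>b\}$ and $E_-=\{a<b\}$ both have positive measure.

Let $Y$ equal $Q_\nu(R_a)$ on $\{V\in E_+\}$ and $Q_\nu(R_b)$ on $\{V\in E_-\}$. We have $R_{a\vee b}\le R_a$ on the first event and $R_{a\vee b}\le R_b$ on the second. Hence $Q_\nu(R_{a\vee b})\le Y$. The left side has law $\nu$, and by (8) the right side has the same mean. So the two are equal almost surely.

Since $\nu$ has no atoms, $Q_\nu$ is strictly increasing. It follows that $R_{a\vee b}=R_a$ on $\{V\in E_+\}$. Taking expectations, with $G(t)=\mathbb E F_q(Z+t)$, gives
$$\int_{E_+}\int_{E_-}\big[G(a(u)-a(v))-G(a(u)-b(v))\big]\,dv\,du=0 .$$
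Let $D\in(0,\infty]$ be the length of $\operatorname{supp}q$. The function $G$ is the distribution function of the difference of two independent copies of $Z$, so it is strictly increasing on $(-D,D)$. Since $b>a$ on $E_-$, we get $|a(u)-a(v)|\ge D$ for a.e. $(u,v)\in E_+\times E_-$.

Thus $D<\infty$, and the support of the law of $a(V)$ is the union of two nonempty closed sets at distance at least $D$. It therefore has a gap of length at least $D$. That is, for some $p\in(0,1)$ we have $a(v)-a(u)\ge D$ whenever $u<p<v$.

Then $R_a\le p$ on $\{V<p\}$. The events $\{V<p\}$ and $\{R_a\le p\}$ both have probability $p$, so they agree almost surely. Integrating (8) over this event gives $U_\nu(p)=U_\mu(p)$, contradicting (1). ∎

**Theorem 5.** *Assume (H), and let $\alpha$ be a Bass measure for $(\mu,\nu,q)$. Let $\alpha_n$ be Bass measures for triples $(\mu_n,\nu_n,q_n)$ with $q_n$ atomless. Suppose that*
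$$U_{\mu_n}\to U_\mu\ \text{pointwise on }(0,1),\qquad Q_{\nu_n}\to Q_\nu\ \text{in }L^1(0,1),\qquad q_n\to q\ \text{weakly}.$$
*Translate the measures so that $Q_{\alpha_n}(u_0)=Q_\alpha(u_0)=0$, where $u_0\in(0,1)$ is a continuity point of $Q_\alpha$. Then $\alpha_n\to\alpha$ weakly.*

*Proof.* Put $Z_n=Q_{q_n}(W)$ and $Z=Q_q(W)$, with $W$ uniform and independent of $V$. Then $Z_n\to Z$ almost surely. Also $F_{q_n}\to F_q$ uniformly, because $F_q$ is continuous. With $a_n=Q_{\alpha_n}$, the ranks
$$R_n=\int_0^1F_{q_n}\big(Z_n+a_n(V)-a_n(v)\big)\,dv$$
are uniform. By (8) for the $n$-th triple,
$$\mathbb E[Q_\nu(R_n);V<p]=U_{\mu_n}(p)+o(1)\longrightarrow U_\mu(p)>U_\nu(p),\qquad 0<p<1.\tag{9}$$

The proof of Lemma 3 now applies, with $V$ and $u_0$ in place of $X$ and $m$. The noise enters that proof only through the uniformity of the ranks and two uses of dominated convergence in (2). Both uses remain valid with $(Z_n,F_{q_n})$ in place of $(Z,F_q)$.

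So every subsequence has a further subsequence along which $a_n\to a$ pointwise and $Q_\nu(R_n)\to Q_\nu(R_a)$ in $L^1$. Here $a$ is finite and nondecreasing on $(0,1)$, and $a(u_0)=0$. By (9), $a$ solves (8). Theorem 4 gives $a=Q_\alpha+c$ a.e. Monotonicity of $a$ and continuity of $Q_\alpha$ at $u_0$ force $c=0$. Almost everywhere convergence of quantile functions implies weak convergence, so the whole sequence $\alpha_n$ converges weakly to $\alpha$. ∎

**Remark.** Theorem 1.3 of [2] normalizes at $u_0=\frac12$ without requiring continuity there, but that requirement is needed. Let $q$ be Gaussian, $\nu$ uniform on $[-3,3]$, and
$$\mu=\tfrac12\delta_{-1}+\tfrac12\delta_1,\qquad \mu_n=\big(\tfrac12-\tfrac1n\big)\delta_{-1-2/n}+\big(\tfrac12+\tfrac1n\big)\delta_{1-2/n},\quad n\ge3 .$$
Each Bass measure has two atoms, with the same weights as its initial law. Normalizing at $\frac12$ puts the upper atom of $\alpha_n$ at $0$, but the lower atom of $\alpha$ at $0$. So $\alpha_n$ does not converge to $\alpha$ under that normalization.
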